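\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\ot}{\otimes}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Total integrals, Maschke functors and separability of the
second kind. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caenepeel and Militaru showed that a comodule algebra has a total integral
exactly when the forgetful functor on its relative Hopf modules is
$H$-separable, $H$-Maschke, dual $H$-Maschke or $H$-semisimple. We prove all
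the equivalences in their theorem from the definitions, using one averaging
operator and one short exact sequence. No adjoint functors, Rafael-type
theorems or descriptions of sets of natural transformations are needed.
The ground ring is any commutative ring, the Hopf algebra need not be flat,
and its antipode need not be bijective. The same argument gives the dual
theorem on augmented cointegrals.
\end{abstract}

\section{Introduction}
Maschke's Theorem for a finite group $G$ and its converse have a familiar
proof in two parts. If $|G|$ is invertible in $k$, averaging turns every
$k$-linear splitting into an equivariant one. For the converse, it is enough
to split a single sequence, the one given by the augmentation $kG\to k$.

Caenepeel and Militaru \cite{CM} isolated several properties of functors that
lie behind this theorem. They introduced $H$-separable functors, which
generalize the separable functors of \cite{NVV}, together with $H$-Maschke,
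dual $H$-Maschke and $H$-semisimple functors. These notions differ in general.
The main result announced in their introduction
\cite[Theorem 5.20]{CM} says that they coincide for relative Hopf modules,
and amount to the existence of a total integral. We show that the two-part
argument above suffices to prove it.

The proof in \cite{CM} uses two adjunctions, with right adjoints
$\bullet\ot L$ and $\Hom(A,\bullet)\ot L$, and two Rafael-type theorems
(Theorems 3.7 and 4.4 there). It also uses a comparison between Maschke and
semisimple functors on abelian categories (Proposition 4.7), and a
classification of natural transformations by maps $\theta:L\ot L\to A$
(leading to Proposition 5.12). The classification is the most laborious
ingredient, since an identity for $\theta$ has to be extracted from
naturality.

Parts of the theorem have other proofs. Doi \cite[Theorem 1.6]{Doi} showed that
a total integral gives a colinear retraction of the coaction of every relative
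Hopf module, and that such a retraction for $A$ gives back a total integral.
Menini and Militaru \cite{MM} observed that Doi's retraction is natural, and
deformed $k$-linear splittings into colinear ones. Together with the
Rafael-type theorem, this yields the equivalence of 1) and 7) in
Theorem~\ref{main} below. Guo, Zhang and Wang \cite[Section 4]{GZW} follow this
route for Hom-Hopf algebras. Ardizzoni, B\"ohm and Menini \cite{ABM} extend the
criterion in terms of $\theta$ to noncommutative base algebras, within a theory
of relative separable functors.

The formulas we use come from this literature. The map $\theta$ attached to an
integral is the one in \cite{CM}. The averaging operator is built from Doi's
retraction, and is of the kind used in \cite{CMZ}, \cite[Lemma 4.3]{Br} and
\cite{MM}. Reading off an integral from a retraction is Doi's idea. What we add
is a way of closing the cycle of implications that makes all the categorical
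ingredients listed above unnecessary. We tensor the sequence
$$0\to k\to L\to L/k1_L\to 0$$
with $A$. The result splits over $A$, so each of the five functorial conditions
applies to it directly, and produces a total integral. The identity for $\theta$
is then needed only in the easy direction, where it shows in one line that
averages are colinear.

Section~\ref{prelim} contains only notation and definitions. The whole proof is
in Section~\ref{proof}. In Section~\ref{appl} we obtain three more equivalent
conditions, and the dual result \cite[Theorem 5.21]{CM}. In \cite{CM} the dual
result requires a different proof, because an adjoint is missing. Here the same
proof works.

\section{Preliminaries}\label{prelim}
Throughout, $k$ is a commutative ring, $\ot=\ot_k$, and $I$ denotes an identity
map. We fix a Hopf algebra $L$ over $k$, with antipode $S$, counit $\varepsilon$
and comultiplication $\Delta(h)=h_{(1)}\ot h_{(2)}$. Right coactions are written
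$\rho(m)=m_{[0]}\ot m_{[1]}$.

Let $A$ be a right $L$-comodule algebra. A {\em total integral} is a colinear
map $\varphi:L\to A$ with $\varphi(1_L)=1_A$. A {\em relative Hopf module} is a
right $A$-module and right $L$-comodule $M$ with
$\rho(ma)=m_{[0]}a_{[0]}\ot m_{[1]}a_{[1]}$. With the $A$-linear colinear maps,
these form a category $\Mm_A^L$, which has forgetful functors
$$F:\Mm_A^L\to\Mm_A,\qquad H:\Mm_A^L\to\Mm^L,\qquad U:\Mm_A^L\to\Mm_k$$
to $A$-modules, $L$-comodules and $k$-modules. In \cite{CM}, $U$ is written
$H_1\circ F$.

\begin{definition}[\cite{CM}]\label{def}
Let $X:\Cc\to\Dd$ and $Y:\Cc\to\Ee$ be functors. Below, $u,v,i,q$ stand for
morphisms in $\Cc$.
\begin{itemize}
\item $X$ is {\em $Y$-separable} if there are maps
$\Pp:\Hom_\Dd(XM,XN)\to\Hom_\Ee(YM,YN)$, for all $M,N\in\Cc$, such that
$$\Pp(Xu)=Yu,\qquad \Pp(Xv\circ f\circ Xu)=Yv\circ\Pp(f)\circ Yu.$$
\item $X$ is {\em $Y$-Maschke} if, whenever $i$ and $u$ have the same source and
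$Xi$ has a left inverse, $Yu=g\circ Yi$ for some $g$ in $\Ee$.
\item $X$ is {\em dual $Y$-Maschke} if, whenever $q$ and $u$ have the same
target and $Xq$ has a right inverse, $Yu=Yq\circ g$ for some $g$ in $\Ee$.
\item $X$ is {\em $Y$-semisimple} if every short exact sequence whose image
under $X$ is split exact also has a split exact image under $Y$.
\end{itemize}
\end{definition}

As usual, $0\to M'\xrightarrow{i}M\xrightarrow{q}M''\to0$ is split exact if
there are morphisms $r$ and $s$ with
\begin{equation}\label{split}
ri=I,\qquad qs=I,\qquad ir+sq=I.
\end{equation}
In \cite{CM}, semisimplicity is defined for abelian categories. To avoid
assuming that $L$ is flat, we call a sequence short exact if $i$ is a kernel of
$q$ and $q$ is a cokernel of $i$, which is the usual notion in an abelian
category. A sequence in $\Mm_A^L$ that is split exact over $k$ has this
property, since $i$ and $i\ot I_L$ are injective and $q$ is surjective.

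\section{Total integrals and $H$-separability}\label{proof}

\begin{theorem}[{\cite[Theorem 5.20]{CM}}]\label{main}
For every Hopf algebra $L$ over $k$ and every right $L$-comodule algebra $A$,
these seven conditions are equivalent:
\begin{itemize}
\item[1)] $F$ is $H$-separable;
\item[2)] $U$ is $H$-separable;
\item[3)] $U$ is $H$-Maschke;
\item[4)] $U$ is dual $H$-Maschke;
\item[5)] $U$ is $H$-semisimple;
\item[6)] some $k$-linear map $\theta:L\ot L\to A$ satisfies, for all
$h,l\in L$,
\begin{align}
\theta(h_{(1)}\ot h_{(2)})&=\varepsilon(h)1_A,\label{norm}\\
\theta(h_{(2)}\ot l)_{[0]}\ot h_{(1)}\theta(h_{(2)}\ot l)_{[1]}
&=\theta(h\ot l_{(1)})\ot l_{(2)};\label{col}
\end{align}
\item[7)] $A$ has a total integral $\varphi:L\to A$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf 7) $\Rightarrow$ 6).} Put $\theta(h\ot l)=\varphi(S(h)l)$. Then
\eqref{norm} holds because $\varphi(1_L)=1_A$. As $\varphi$ is colinear, the
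left side of \eqref{col} equals
$$\varphi(S(h_{(3)})l_{(1)})\ot h_{(1)}S(h_{(2)})l_{(2)}
=\varphi(S(h)l_{(1)})\ot l_{(2)},$$
which is the right side.

\medskip\noindent
{\bf 6) $\Rightarrow$ each of 1)--5).} For $N\in\Mm_A^L$, define
$\nu_N:N\ot L\to N$ by $\nu_N(n\ot l)=n_{[0]}\theta(n_{[1]}\ot l)$. It is
colinear for the coaction $I\ot\Delta$ on $N\ot L$, since \eqref{col} gives
$$\rho(\nu_N(n\ot l))
=n_{[0]}\theta(n_{[2]}\ot l)_{[0]}\ot n_{[1]}\theta(n_{[2]}\ot l)_{[1]}
=\nu_N(n\ot l_{(1)})\ot l_{(2)}.$$
For any $k$-linear map $f:M\to N$ between relative Hopf modules, the average
$$\Pp(f)=\nu_N\circ(f\ot I_L)\circ\rho_M$$
is therefore a composite of three colinear maps. If $f$ is already colinear,
then $\Pp(f)=\nu_N\rho_Nf=f$ by \eqref{norm}. Morphisms $u,v$ in $\Mm_A^L$
satisfy $\rho u=(u\ot I_L)\rho$ and $\nu(v\ot I_L)=v\nu$, so
$\Pp(vfu)=v\Pp(f)u$. This proves 2). Restricting $\Pp$ to $A$-linear maps
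proves 1).

Since $\Pp$ is also additive, any one of the equations \eqref{split}, with
$i,q$ in $\Mm_A^L$ and $r,s$ only $k$-linear, remains true when $r,s$ are
replaced by $\Pp(r),\Pp(s)$. The first equation gives 3), with $g=u\Pp(r)$. The
second gives 4), with $g=\Pp(s)u$. The three together give 5).

\medskip\noindent
{\bf Each of 1)--5) $\Rightarrow$ 7).} For a comodule $V$, we make $V\ot A$ a
relative Hopf module by
$$(x\ot a)b=x\ot ab,\qquad \rho(x\ot a)=x_{[0]}\ot a_{[0]}\ot x_{[1]}a_{[1]}.$$
The sequence of comodules $0\to k\to L\to L/k1_L\to0$ is split over $k$ by
$\varepsilon$. Tensoring it with $A$ gives a sequence
\begin{equation}\label{test}
0\to A\xrightarrow{\ i\ }L\ot A\xrightarrow{\ q\ }(L/k1_L)\ot A\to0,
\qquad i(a)=1_L\ot a,
\end{equation}
in $\Mm_A^L$ that is split exact over $A$, and hence over $k$. Each condition
provides a colinear left inverse $r$ of $i$:
\begin{itemize}
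\item Under 1) or 2), take $r=\Pp(\varepsilon\ot I_A)$. Then
$ri=\Pp((\varepsilon\ot I_A)i)=\Pp(I_A)=I_A$.
\item Under 3), take $u=I_A$ in the definition. Under 5), $r$ is part of the
splitting of \eqref{test}.
\item Under 4), taking $u=I$ gives a colinear right inverse $s$ of $q$. Define
$r$ by $ir=I-sq$. Then $ri=I_A$, and $r$ is colinear because $i$ and $ir$ are
colinear and $i\ot I_L$ is split injective.
\end{itemize}
The map $h\mapsto h\ot1_A$ is colinear. Hence $\varphi(h)=r(h\ot1_A)$ is
colinear, and $\varphi(1_L)=ri(1_A)=1_A$.
\end{proof}

\begin{remarks}
1) The antipode occurs only in the step 7) $\Rightarrow$ 6), and is never
inverted.

2) In the arXiv text of \cite[Theorem 5.20]{CM}, the factor $h_{(1)}$ in
\eqref{col} is misprinted as $h$. Equation \eqref{col} is the condition of
\cite[Proposition 5.12]{CM}, from which 6) is taken there.
\end{remarks}

\section{Applications}\label{appl}
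\subsubsection*{Sequences that split over $A$}
The proof also covers the three remaining properties of $F$.

\begin{corollary}
Each of the following is equivalent to the conditions of Theorem~\ref{main}:
$F$ is $H$-Maschke; $F$ is dual $H$-Maschke; $F$ is $H$-semisimple.
\end{corollary}

\begin{proof}
These follow from 3), 4) and 5) respectively, since an $A$-linear splitting is
$k$-linear. Conversely, \eqref{test} splits over $A$, so the last step of the
proof applies with $F$ in place of $U$.
\end{proof}

\subsubsection*{Module coalgebras and augmented cointegrals}
Let $C$ be a right $L$-module coalgebra. The objects of $\Mm_L^C$ are the right
$L$-modules and right $C$-comodules $M$ with
$\rho(mh)=m_{[0]}h_{(1)}\ot m_{[1]}h_{(2)}$. Now $F$, $H$ and $U$ denote the
forgetful functors from $\Mm_L^C$ to $\Mm_L$, $\Mm^C$ and $\Mm_k$. An
{\em augmented cointegral} is an $L$-linear map $\psi:C\to L$ with
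$\varepsilon\psi=\varepsilon_C$.

\begin{theorem}[{\cite[Theorem 5.21]{CM}}]
For every right $L$-module coalgebra $C$, these seven conditions are equivalent:
\begin{itemize}
\item[1)] $H$ is $F$-separable;
\item[2)] $U$ is $F$-separable;
\item[3)] $U$ is $F$-Maschke;
\item[4)] $U$ is dual $F$-Maschke;
\item[5)] $U$ is $F$-semisimple;
\item[6)] some $k$-linear map $e:C\to L\ot L$, written
$e(c)=e^1(c)\ot e^2(c)$, satisfies, for all $c\in C$ and $h\in L$,
$$e^1(c)e^2(c)=\varepsilon_C(c)1_L,\qquad
h_{(1)}e^1(ch_{(2)})\ot e^2(ch_{(2)})=e^1(c)\ot e^2(c)h;$$
\item[7)] $C$ has an augmented cointegral $\psi:C\to L$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf 7) $\Rightarrow$ 6).} Put $e(c)=S(\psi(c)_{(1)})\ot\psi(c)_{(2)}$. The
first identity follows from $\varepsilon\psi=\varepsilon_C$. The left side of
the second is
$$h_{(1)}S(h_{(2)})S(\psi(c)_{(1)})\ot\psi(c)_{(2)}h_{(3)}
=e^1(c)\ot e^2(c)h.$$

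\noindent
{\bf 6) $\Rightarrow$ each of 1)--5).} For a $k$-linear map $f$ between objects
of $\Mm_L^C$, put $\Pp(f)(m)=f(m_{[0]}e^1(m_{[1]}))e^2(m_{[1]})$. By the second
identity,
$$\Pp(f)(mh)=f\bigl(m_{[0]}h_{(1)}e^1(m_{[1]}h_{(2)})\bigr)e^2(m_{[1]}h_{(2)})
=\Pp(f)(m)h.$$
By the first, $\Pp$ fixes $L$-linear maps. The formula shows that $\Pp$ is
additive and that $\Pp(vfu)=v\Pp(f)u$ for $u,v$ in $\Mm_L^C$. Conditions 1)--5)
follow as in Theorem~\ref{main}.

\medskip\noindent
{\bf Each of 1)--5) $\Rightarrow$ 7).} For a right $L$-module $V$, the diagonal
action and the coaction $I\ot\Delta_C$ make $V\ot C$ an object of $\Mm_L^C$.
The augmentation sequence of $L$ splits over $k$, so it gives a sequence
$$0\to(\Ker\varepsilon)\ot C\to L\ot C\xrightarrow{\ \varepsilon\ot I\ }C\to0$$
in $\Mm_L^C$ that is split exact in $\Mm^C$, with section $t(c)=1_L\ot c$.
There is an $L$-linear section $s$. Under 1) or 2), take $s=\Pp(t)$. Under 3),
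4) or 5), the sequence splits in $\Mm_L$ by definition. Then
$\psi=(I\ot\varepsilon_C)s$ is $L$-linear, and
$\varepsilon\psi=\varepsilon_C(\varepsilon\ot I)s=\varepsilon_C$.
\end{proof}

\end{document}
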